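\documentclass[11pt]{amsart}
\usepackage{amssymb, amsthm, amsmath}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\der}{\mathfrak{d}}
\newcommand{\MM}{\mathfrak{M}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\WFA}{\mathrm{WF}_{A}}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\grad}{grad}

\title[The Broken Ray Transform with Curved Mirrors]{The Broken Ray Transform in $n$ Dimensions with Generic Curved Reflecting Boundary}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{44A12, 53C65, 37C83, 12H05}
\keywords{inverse problems, integral geometry, billiards, John's equation}

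\begin{document}

\begin{abstract}
We prove that on a generic smooth strictly convex domain in $\R^n$, $n\geq 3$, a smooth function is determined by its integrals over the billiard trajectories that begin and end in $E$, for every nonempty open subset $E$ of the boundary. Nothing is assumed about conjugate points or trapped rays. The genericity condition is explicit: injectivity can fail only if an open piece of the boundary solves an algebraic differential equation. For these domains, and for smooth functions, this answers a question of Kenig and Salo. On generic domains of arbitrary shape we obtain injectivity on $C_0^\infty$ when the trapped rays have measure zero, and Lipschitz stability under a visibility condition. In place of unfolding, the proofs use John's ultrahyperbolic equations to split the measured integral into the contributions of the individual segments.
\end{abstract}

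\maketitle

\section{Introduction}\label{sec:intro}

This paper concerns the recovery of a function from its integrals over billiard trajectories when only a small part of the boundary is accessible and the rest is a curved mirror. Our aim is to prove injectivity and stability theorems of the type that Hubenthal \cite{H2} obtained for flat mirrors, and in the convex case to prove injectivity with no condition on the size of the accessible part. The model is the x-ray transform
\[
XF(\ell)=\int_\ell F, \qquad \ell \text{ a line in } \R^n,
\]
which is injective on $\mathcal{E}'(\R^n)$ and gains half a derivative \cite{Nat}. A different property will be decisive here. For $n\geq 3$ the lines form a manifold of dimension $2n-2>n$, and John \cite{John} observed that $XF$ always solves a system of second order equations.

Given a domain $\Omega$ and an open set $E\subset\partial\Omega$, the broken ray transform $I_Ef$ records the integrals of $f$ over the billiard trajectories with both ends in $E$. Kenig and Salo \cite{KS} reduced a Calder\'on problem with partial data to this transform. At the end of their \S 2 they asked whether $I_E$ is injective on continuous functions for every nonempty open $E$ when the domain is a simple manifold, and they pointed out that this was unknown even for convex Euclidean domains. A solution of the Calder\'on problem with local data has recently been announced \cite{OAI}. The reduction in \cite{KS} runs in one direction only, so this does not decide their question.

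Earlier results are divided by the curvature of the mirror; see \cite{Ithesis,JR} for surveys. Flat mirrors can be removed by unfolding. Hubenthal \cite{H1,H2} combined this with the analytic microlocal theory of Frigyik, Stefanov and Uhlmann \cite{FSU} to prove injectivity and stability on the set where every covector is conormal to a broken ray. Ilmavirta \cite{Irefl} used unfolding to treat cones, and also showed that a reflecting tube produces a kernel. For dispersing mirrors an energy identity has a favorable sign. This was exploited by Eskin \cite{Esk} for several convex obstacles with corners, and by Ilmavirta and Salo \cite{IS} and Ilmavirta and Paternain \cite{IP} for one smooth convex obstacle.

Much less has been published on focusing mirrors, which are the ones that occur in a convex domain. In a ball, $I_E$ is injective on functions that are quasianalytic in the angular variable \cite{Idisc}; see also \cite{dHI}. In a general strictly convex domain, the unbroken rays determine $f$ near $E$ \cite{Idisc}. Nearly tangent rays determine the Taylor series of $f$ at the boundary, provided that certain ray transforms on the boundary are injective \cite{Ibdy}. Mirrors of saddle type fall outside all of these approaches \cite[\S 2]{Ithesis}.

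There are three difficulties. Focusing mirrors create conjugate points, at which singularities can cancel \cite{MSU,Zh}. Analytic microlocal arguments do not apply to mirrors that are merely smooth. Finally, when $E$ is small, some rays never meet $E$, some leave it and never come back, and the others may need arbitrarily many reflections to return.

Our approach starts from the identity $I_Ef=g_0+\dots+g_N$, where $g_j$ is the integral over the $j$th segment. Each $g_j$ solves John's system as a function of its own line. A flat mirror preserves this system and a curved one does not, so curvature should allow the terms to be told apart. We prove that it does when the mirrors solve no algebraic differential equation. For such mirrors a relation $\sum g_j=0$ cannot be accidental: applying a derivation of the field $\R$ to its Taylor coefficients shows that it persists, to first order, under every formal deformation of one mirror. A rapidly oscillating deformation can be compensated only by the two adjacent segments. This yields a fourth order equation for the partial sums of the $g_j$ which is \emph{independent of the number of reflections}. For that reason it passes by continuity from the rays that return to $E$, which are dense, to all rays that leave $E$.

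Several of the tools are classical. The study of functions that solve no algebraic partial differential equation goes back to Hilbert and Ostrowski \cite{Ost}. The elimination in Lemma \ref{lem:generic} is Abel's method from web geometry \cite{PP}, and Step 1 of Lemma \ref{lem:elim} is the usual comparison of good filtrations \cite{Bj}. The last step for convex domains is a version of the uniqueness theorem for the divergent beam transform \cite{HSSW}. The passage from injectivity to stability follows \cite{FSU,H2}.

The paper is organized as follows. The results are stated in \S\ref{sec:main}. In \S\ref{sec:sep} we prove the local statement that separates the segments of a broken ray. We deduce the injectivity theorems in \S\ref{sec:inj} and the stability estimate in \S\ref{sec:stab}. The cases that our method does not reach are listed in \S\ref{sec:concl}.

\section{Statement of Main Results}\label{sec:main}

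Throughout, $n\geq3$ and $d=n-1$, and points of $\R^n$ are written $y=(x,y_n)$ with $x\in\R^d$. Let $\Omega\subset\R^n$ be a bounded domain with $C^\infty$ boundary. Let $\nu$ be the \emph{inward} unit normal and $S$ the second fundamental form with respect to $\nu$. We call $\Omega$ strictly convex if $S$ is positive definite everywhere. Let $E\subset\partial\Omega$ be open and nonempty, and put
\[
\Gamma_-(E)=\{(y,\theta)\in E\times\mathbb{S}^{n-1} \,|\, \theta\cdot\nu(y)>0\}.
\]

A \emph{chord} is an oriented segment whose interior lies in $\Omega$ and which meets $\partial\Omega$ transversally at both ends. At either end we write its unit direction as $v\pm c\nu$, with $v$ tangent to $\partial\Omega$ and $c>0$. A \emph{trajectory} is a sequence of chords $\gamma_j=[y_j,y_{j+1}]$, $0\leq j\leq N$, whose direction changes from $v-c\nu$ to $v+c\nu$ at each of $y_1,\dots,y_N$. It is a \emph{broken ray} if $y_0,y_{N+1}\in E$. The broken rays with $N$ reflections are parametrized by an open subset of $\Gamma_-(E)$. Let $\mathcal{R}$ be the disjoint union of these sets over $N\geq0$, and define
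\[
I_Ef(\gamma)=\sum_{j=0}^N\int_{\gamma_j}f,\qquad \gamma\in\mathcal{R}.
\]
We allow reflections on $E$. This adds no information, since such a ray is a concatenation of rays that stop at their first return to $E$.

\begin{definition}
A smooth hypersurface $M\subset\R^n$ is \emph{hypertranscendental} if it is locally a graph $y_n=\phi(x)$ near a dense set of points, and none of these functions $\phi$ satisfies, on any nonempty open set, an equation
\begin{equation}\label{eq:ade}
P\big(x,(D^\alpha\phi(x))_{|\alpha|\leq m}\big)=0
\end{equation}
in which $P$ is a nonzero polynomial with integer coefficients. The domain $\Omega$ is \emph{admissible} if $\partial\Omega$ is hypertranscendental and $S$ is nowhere the zero form.
\end{definition}

This condition is local and refers neither to $E$ nor to the billiard flow. To discuss genericity we parametrize boundaries by embeddings of a fixed closed $d$-manifold, with the $C^\infty$ topology. This is a Baire space, in which strict convexity is an open condition.

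\begin{lemma}\label{lem:residual}
The admissible domains form a residual set.
\end{lemma}
\begin{proof}
Fix a point of the parameter manifold and a polynomial $P\neq0$. The embeddings that are graphs near this point and violate \eqref{eq:ade} there form an open dense set, because a finite jet can be perturbed freely. Intersect these sets over all $P$ and over a countable dense set of points. The condition $S=0$ has codimension $d(d+1)/2>d$, so by Thom's transversality theorem a generic embedding avoids it.
\end{proof}

Our main result is the following.

\begin{theorem}\label{thm:convex}
Let $\Omega\subset\R^n$, $n\geq3$, be strictly convex with hypertranscendental boundary. Then $I_E$ is injective on $C^\infty(\overline\Omega)$ for every nonempty open set $E\subset\partial\Omega$. In particular, this holds for a residual set of strictly convex domains.
\end{theorem}

Now let $\Omega$ have any shape and topology. We call a chord \emph{illuminated} if it belongs to a trajectory with $y_0\in E$. The trajectory need not return to $E$. Following \cite{H2}, define the \emph{visible set}
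\[
\mathcal{M}=\{y\in\Omega \,|\, \text{every covector at $y$ is conormal to an illuminated chord}\}.
\]
We write $N^*\gamma$ for the conormal bundle of the interior of a chord $\gamma$.

\begin{theorem}\label{thm:micro}
Let $\Omega$ be admissible, let $f\in C^\infty(\overline\Omega)$ satisfy $I_Ef=0$, and let $\gamma$ be an illuminated chord.
\begin{enumerate}
\item[(a)] There are constants $\lambda,\beta,\beta'$ and smooth functions $a,a'$ such that for all chords $[y,y']$ near $\gamma$,
\begin{equation}\label{eq:rep}
\int_{[y,y']}f=\lambda+\frac{a(y)}{c}+\beta\,\frac{S(v,v)}{c^3}+\frac{a'(y')}{c'}+\beta'\,\frac{S(v',v')}{c'^3}.
\end{equation}
Here $v,c$ refer to the end $y$, and $v',c'$ to the end $y'$.
\item[(b)] $\WFA(f)\cap N^*\gamma=\emptyset$.
\end{enumerate}
Hence $f$ is real-analytic on $\mathcal{M}$, and $I_E$ is injective on $C_0^\infty(\mathcal{M})$. If $I_Ef$ is only assumed to vanish near one broken ray, then (a) and (b) hold for each chord of that ray.
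\end{theorem}

Part (b) is the conclusion of \cite[Proposition 1]{H2} for smooth $f$. It holds here although the mirrors need not be analytic and conjugate points are allowed. On a smaller residual set of domains we can also cross a trapped set of measure zero.

\begin{theorem}\label{thm:dense}
There is a residual set of domains $\Omega\subset\R^n$, $n\geq3$, with the following property. Let $E$ be any open set for which the illuminated chords are dense among all chords, as happens when almost every billiard orbit meets $E$. Then $I_E$ is injective on $C_0^\infty(\Omega)$. If $S$ is positive definite at some point of $E$, then $I_E$ is injective on $C^\infty(\overline\Omega)$.
\end{theorem}

The last hypothesis always holds in the obstacle problem, where $E$ is the outer boundary. There may be any number of obstacles, and they need not be convex.

For stability we need one more notion. Let $\Psi_t$ be the billiard flow on $\Omega\times\R^n$ and let $\pi$ be the projection to $\Omega$. Suppose that a broken ray passes through $y\in\Omega$ with direction $\theta$, and let $0\neq\xi\perp\theta$. We say that $(y,\xi)$ \emph{refocuses} at the point $y'=\pi\Psi_t(y,\theta)\in\Omega$ of the ray if $t\neq0$ and $d(\pi\circ\Psi_t)(0,\xi)=0$. This concerns a single Jacobi field. For $n\geq3$ the ray may well contain points conjugate to $y$ without $(y,\xi)$ refocusing.

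\begin{theorem}\label{thm:stab}
Let $\Omega$ be admissible, let $K\subset\Omega$ be compact, and let $\alpha\in C_0^\infty(\mathcal{R})$. Suppose that every nonzero covector over $K$ is conormal to a broken ray $\gamma$ with $\alpha(\gamma)\neq0$ along which it refocuses at no point of $K$. Then there is $C>0$ such that
\[
C^{-1}\|f\|_{L^2(K)}\leq\|\alpha I_Ef\|_{H^{1/2}(\mathcal{R})}\leq C\|f\|_{L^2(K)},\qquad f\in L^2(K).
\]
\end{theorem}

\begin{example}
Here is an explicit domain to which Theorem \ref{thm:convex} applies. Assign distinct primes $p_\alpha$ to the multi-indices $\alpha\in\mathbb{N}^d$, and set
\[
H(x)=\sum_\alpha e^{-\sqrt{p_\alpha}}\,\frac{x^\alpha}{\alpha!},\qquad
\Omega=\{\,|x|^2+(y_n-\epsilon H(x))^2<1\,\}.
\]
For small rational $\epsilon>0$ this is a strictly convex real-analytic perturbation of the ball. Over $|x|<1$ its boundary consists of the graphs of $\phi_\pm=\epsilon H\pm\sqrt{1-|x|^2}$. By the Lindemann--Weierstrass theorem, the Taylor coefficients of either function at $0$ are algebraically independent over $\Q$. If \eqref{eq:ade} held on an open set, it would hold near $0$ by analyticity. The terms of $P$ of lowest degree in $x$ would then give a polynomial relation between these coefficients. So $\partial\Omega$ is hypertranscendental.
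\end{example}

\section{Separating the Segments of a Broken Ray}\label{sec:sep}

This section is local and does not involve $\Omega$ or $f$. Let $M_1,\dots,M_N$ be smooth hypersurfaces. Let $\ell_0,\dots,\ell_N$ be oriented lines such that $\ell_j$ arises from $\ell_{j-1}$ by a transversal reflection at $y_j\in M_j$, with $y_j\neq y_{j+1}$. Letting $\ell_0$ range over a small open set $V$ of lines, we obtain a \emph{beam}. Each $\ell_j$ is a local diffeomorphism from $V$ to the space of lines, and each $y_j:V\to M_j$ is a submersion.

Each mirror $M=M_j$ gives coordinates on $V$. Let $r(x)$ be a local parametrization of $M$, let $r_k=\partial r/\partial x^k$, and let $\nu$ be the unit normal on the side of the rays. If the incoming and outgoing directions at $r(x)$ are $v\mp c\nu$, put
\[
w=v/c=w^kr_k,\qquad\text{so that}\qquad c=(1+|w|^2)^{-1/2}.
\]
Repeated indices are summed from $1$ to $d$. We call $(x,w)$ \emph{mirror coordinates}. A smooth function $u$ on $V$ is \emph{elementary at $M$} if, locally,
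\begin{equation}\label{eq:elem}
cu=\lambda(x)\,c+a(x)+Q_{kl}(x)w^kw^l .
\end{equation}

\begin{proposition}\label{prop:sep}
Let $M_1,\dots,M_N$ be hypertranscendental. Let $g_0,\dots,g_N$ be smooth solutions of John's system such that
\[
g_0(\ell_0)+\dots+g_N(\ell_N)=0\quad\text{on }V.
\]
Then for $1\leq j\leq N$ the partial sum $u_j=\sum_{i<j}g_i(\ell_i)$ is elementary at $M_j$.
\end{proposition}

\begin{remark}
Curvature alone is not enough. Any function of the distance from a line to the origin solves John's system, and it is preserved by reflection in a sphere centered at the origin.
\end{remark}

\subsection{John's System in Mirror Coordinates}

For a smooth function $g$ on an open set of oriented lines, put $\hat g(y,\Theta)=|\Theta|^{-1}g(y+\R\Theta)$. For $b,b'\in\R^n$ define
\begin{equation}\label{eq:J}
\mathcal{J}g(b,b')=(b\cdot\partial_y)(b'\cdot\partial_\Theta)\hat g-(b'\cdot\partial_y)(b\cdot\partial_\Theta)\hat g .
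\end{equation}
\emph{John's system} is the equation $\mathcal{J}g=0$. It holds for $g=XF$, since then $\hat g=\int F(y+t\Theta)\,dt$. For any $g$ we have $\Theta\cdot\partial_y\hat g=0$ and $\Theta\cdot\partial_\Theta\hat g=-\hat g$. It follows that $\mathcal{J}g$ is constant along the line and that $\mathcal{J}g(\Theta,\cdot)=0$. So it suffices to impose the equation on one hyperplane transversal to the line, and different choices give systems that differ by an invertible matrix.

We use two choices. A line that is not horizontal can be written $x=q+y_np$. In the chart $(p,q)\in\R^{2d}$ the system reads
\begin{equation}\label{eq:Jpq}
(\partial_{q_k}\partial_{p_l}-\partial_{q_l}\partial_{p_k})\big[(1+|p|^2)^{-1/2}g\big]=0 .
\end{equation}

In mirror coordinates write $D_k=\partial/\partial x^k$ and $\partial_k=\partial/\partial w^k$. Let $G_{kl}$ be the induced metric, and recall that $D_kr_l=\Gamma^m_{kl}r_m+S_{kl}\nu$ and $D_k\nu=-S^m_kr_m$. Define
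\begin{align*}
\nabla_k&=D_k-\Gamma^m_{kl}w^l\partial_m, & R^k&=G^{kl}\partial_l+w^k(1+w\cdot\partial),\\
A_{kl}&=\partial_l\nabla_k-\partial_k\nabla_l, & B_{kl}&=\partial_lS_{km}R^m-\partial_kS_{lm}R^m .
\end{align*}
Let $g$ be a function of the outgoing line (sign $+$) or of the incoming line (sign $-$), and put $U=cg=\hat g(r(x),w\pm\nu)$. Then $r_l\cdot\partial_\Theta\hat g=\partial_lU$, and homogeneity gives $\pm\nu\cdot\partial_\Theta\hat g=-(1+w\cdot\partial)U$. Computing $D_kU$ by the chain rule, we find
\[
r_k\cdot\partial_y\hat g=\nabla_kU\pm S_{km}R^mU .
\]
Apply $\partial_l$ and antisymmetrize to obtain
\begin{equation}\label{eq:Jmirror}
\mathcal{J}g(r_k,r_l)=(A_{kl}\pm B_{kl})U .
\end{equation}
Both operators factor through the $w$-gradient. With $Y_k=\partial_kU$,
\begin{equation}\label{eq:AB}
\begin{aligned}
A_{kl}U&=\nabla_kY_l-\nabla_lY_k,\\
B_{kl}U&=S^m_k\partial_lY_m+S_{km}w^m\,(2Y_l+w\cdot\partial_lY)-(k\leftrightarrow l).
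\end{aligned}
\end{equation}
Direct computation also gives
\begin{equation}\label{eq:R}
\nabla_kc=0,\qquad R^kc=0,\qquad R(cu)=c^2\grad_vu,
\end{equation}
where $RU$ is the tangent vector with components $R^kU$. For the last identity, use that $\partial w^l/\partial v^k=(\delta_{kl}+w^kw^l)/c$ in an orthonormal frame.

The next lemma solves the fourth order equation mentioned in the introduction. We write $\partial_e=e^k\partial_k$, and $\eta\cdot e=\eta_ke^k$ for a covector $\eta$.

\begin{lemma}\label{lem:fourth}
Fix $x$, let $U(w)$ be smooth on a ball, and put $Z=RU$. Then
\begin{equation}\label{eq:star}
\partial_e^3(\eta\cdot Z)=0\quad\text{whenever }\eta\cdot e=0
\end{equation}
if and only if $U=\lambda c+Q$, with $\lambda$ a constant and $Q$ a polynomial of degree at most $2$.
\end{lemma}
\begin{proof}
Use an orthonormal frame. If $U=\lambda c+Q$, then
\[
\eta\cdot Z=\eta\cdot\partial Q+(\eta\cdot w)(1+w\cdot\partial)Q,
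\]
and \eqref{eq:star} follows.

Conversely, assume \eqref{eq:star}, and let $P$ be the quartic term of the Taylor expansion of $Z$ at any point. Differentiating \eqref{eq:star} shows that $(\partial_lP)(e)$ is parallel to $e$ for all $l$ and all $e\neq0$. By Euler's identity $P(e)=\kappa(e)e$ for a scalar function $\kappa$. Differentiating this, we see that $\kappa(e)$ times each basis vector is parallel to $e$. Since $d\geq2$, we get $\kappa=0$. Thus $Z$ is a polynomial of degree $m\leq3$.

The identity $[R^k,R^l]=w^lR^k-w^kR^l$ gives
\[
(R^k+w^k)Z^l=(R^l+w^l)Z^k .
\]
For the top degree part $Z_m$ this says $(m+2)(w^kZ^l_m-w^lZ^k_m)=0$. Hence $Z_m=Q_{m-1}w$ with $Q_{m-1}$ a homogeneous polynomial of degree $m-1$, and $Z=0$ if $m=0$. If $m\geq1$, subtracting $Q_{m-1}/m$ from $U$ lowers the degree of $Z$. After at most three steps we reach $RU=0$, and then $U/c$ is constant by \eqref{eq:R}.
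\end{proof}

\begin{remark}\label{rem:closed}
If $U$ depends smoothly on $x$, then so do $\lambda$ and $Q$, because $c$ and the monomials in $w$ are linearly independent on every ball. Consequently a smooth function that is elementary on a dense open set is elementary everywhere. Indeed, \eqref{eq:star} holds by continuity, and the linear part of $Q$ vanishes for a dense set of $x$.
\end{remark}

\subsection{Deforming a Mirror by a Derivation of $\R$}\label{sec:der}

A \emph{derivation} of $\R$ is an additive map $\der:\R\to\R$ that satisfies the Leibniz rule. Its values on a set of numbers that are algebraically independent over $\Q$ can be prescribed arbitrarily \cite[Ch.~VIII, \S5]{Lang}. Given $\der$ and a formal power series $F=\sum F_\alpha(z-z_0)^\alpha$, define
\[
\dot F=\sum_\alpha\der(F_\alpha)(z-z_0)^\alpha-\sum_i\der(z_0^i)\,\frac{\partial F}{\partial z^i}.
\]
The map $F\mapsto\dot F$ satisfies the Leibniz rule, commutes with partial derivatives, and annihilates the coordinate functions $z^i$. If $\Phi$ is a formal map with constant term $z_0$, then applying it termwise to $\sum F_\alpha(\Phi-z_0)^\alpha$ gives
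\begin{equation}\label{eq:chain}
(F\circ\Phi)\dot{\ }=\dot F\circ\Phi+(dF\circ\Phi)\,\dot\Phi .
\end{equation}
So the dot obeys the same rules as differentiation in an external parameter. It annihilates $1+|p|^2$, and therefore also $(1+|p|^2)^{-1/2}$. By \eqref{eq:Jpq},
\begin{equation}\label{eq:dotJ}
\text{if $g(p,q)$ is a formal solution of John's system, then so is $\dot g$.}
\end{equation}
We apply the dot to Taylor series of smooth functions. Convergence plays no role.

Consider a beam with hypertranscendental mirrors. After removing a closed nowhere dense set from $V$ and localizing, we may assume that $\ell_j$ has coordinates $(p_j,q_j)$ and that $M_j$ is the graph of $\phi_j$, parametrized by $x$. Put $s=(p_0,q_0)$ and $y_j=(x_j,\phi_j(x_j))$, and define functions on $V$ by
\[
\phi_{j\alpha}=(D^\alpha\phi_j)\circ x_j .
\]
We have $x_j=q_{j-1}+\phi_{j0}\,p_{j-1}$. By the law of reflection, $p_j$ and $q_j$ are rational functions over $\Q$ of $p_{j-1}$, $q_{j-1}$ and the $\phi_{j\alpha}$ with $|\alpha|\leq1$. Transversality means that $\tau_j=1-p_{j-1}\cdot D\phi_j\neq0$.

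Take Taylor series at a point $s_0\in V$, and write $h_j=\dot\phi_j$, a formal series at $x_j(s_0)$. By \eqref{eq:chain},
\begin{equation}\label{eq:var}
\begin{aligned}
\tau_j\,\dot\phi_{j0}&=h_j\circ x_j+D\phi_j\cdot(\dot q_{j-1}+\phi_{j0}\,\dot p_{j-1}),\\
\dot x_j&=\dot q_{j-1}+\phi_{j0}\,\dot p_{j-1}+\dot\phi_{j0}\,p_{j-1},\\
\dot\phi_{j\alpha}&=(D^\alpha h_j)\circ x_j+(DD^\alpha\phi_j)\cdot\dot x_j ,
\end{aligned}
\end{equation}
where the derivatives of $\phi_j$ are evaluated at $x_j$. These are exactly the formulas for the first variation of the beam when each $\phi_j$ is replaced by $\phi_j+\epsilon h_j$.

We call $s_0$ \emph{generic} if its $2d$ coordinates and all the numbers $\phi_{j\alpha}(s_0)$ are algebraically independent over $\Q$. A covector is \emph{noncharacteristic} for a system if the principal symbol of at least one of its equations is nonzero there.

\begin{lemma}\label{lem:generic}
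Let the mirrors be hypertranscendental.
\begin{enumerate}
\item[(a)] If $s_0$ is generic, then $\der$ can be chosen so that $h_1,\dots,h_N$ are any given formal series.
\item[(b)] If $s_0$ is generic and $1\leq i<j\leq N$, then the covector $dx_i^1$ at $s_0$ is noncharacteristic for John's system in the variable $\ell_j$.
\item[(c)] The generic points form a residual subset of $V$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) Let $\der$ vanish on the coordinates of $s_0$, so that the constant term of $\dot F$ is $\der(F(s_0))$. For $j=1,\dots,N$ in turn, the constant terms in \eqref{eq:var} give a bijection between the Taylor coefficients of $h_j$ and the numbers $\der(\phi_{j\alpha}(s_0))$. The latter can be prescribed.

(b) Fix $i$ and put $\xi=dx_i^1$. In the mirror coordinates of $M_j$, let $\omega_k$ be the $dw^k$-component of $\xi$, and let $\sigma^\pm_{kl}$ be the principal symbol of $A_{kl}\pm B_{kl}$ at $\xi$. We first make an observation that does not use genericity:
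\begin{equation}\label{eq:omega}
\text{$\omega\neq0$ if $j=i+1$, or if $\xi$ is noncharacteristic for $\ell_{j-1}$.}
\end{equation}
In the first case this holds because $(x_i,x_{i+1})$ are coordinates on $V$. In the second it holds because $\omega=0$ implies $\sigma^-=0$, by \eqref{eq:AB}.

By induction on $j$, it remains to show that $\omega\neq0$ implies $\sigma^+\neq0$. We have
\[
\sigma^+_{kl}=\sigma^-_{kl}+2(\omega_lS_{km}-\omega_kS_{lm})\zeta^m,\qquad \zeta=G^{-1}\omega+(\omega\cdot w)w,
\]
and $\zeta\neq0$ because $\omega\cdot\zeta>0$. Let $\Bbbk$ be the field of real numbers that are algebraic over the field generated by the values at $s_0$ of $s$, of all derivatives of $\phi_1,\dots,\phi_{j-1}$, and of the $\phi_{j\alpha}$ with $|\alpha|\leq1$. Differentiating the rational relations above shows that the components of $\xi$ in the chart $(p_{j-1},q_{j-1})$ lie in $\Bbbk$. So do the components of $y_j$, $r_k$, $\nu$ and $w$. Hence $\omega$ and $\zeta$ have components in $\Bbbk$, and by \eqref{eq:J} and \eqref{eq:Jmirror} so does $\sigma^-$.

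Now $S_{kl}=\nu_nD_kD_l\phi_j$ with $\nu_n\neq0$. As $S$ ranges over the symmetric matrices, $S\zeta$ ranges over all covectors. Since $d\geq2$, some $\sigma^+_{kl}$ is therefore a nonconstant affine function of the second derivatives of $\phi_j$, with coefficients in $\Bbbk$. These derivatives are algebraically independent over $\Bbbk$, so $\sigma^+_{kl}\neq0$.

(c) We use induction on $N$, the case $N=0$ being clear. By Baire's theorem it suffices to show that no nonzero integer polynomial $P(s,(\phi_{j\alpha}))$ vanishes on a nonempty open set. Suppose that one does, and choose it of least degree. By induction $P$ involves some $\phi_{N\alpha}$. Take such an $\alpha$ with $|\alpha|$ maximal, and put $P'=\partial P/\partial\phi_{N\alpha}$. By minimality, $P'$ does not vanish identically on the open set where $P=0$. We can therefore choose $s_0$ in that set such that
\begin{itemize}
\item $P'\neq0$ at $s_0$;
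\item $s_0$ is generic for the first $N-1$ mirrors;
\item the coordinates of $x_N(s_0)$ and all the numbers $\phi_{N\beta}(s_0)$ are algebraically independent.
\end{itemize}
The third condition is residual because $M_N$ is hypertranscendental and $x_N$ is a submersion. It implies that $h_N$ ranges over all formal series as $\der$ varies.

Apply the dot to the identity $P=0$. By \eqref{eq:var} we obtain, for every $\der$, a finite relation
\begin{equation}\label{eq:abel}
\sum_{i<N}\sum_\beta F_{i\beta}\cdot(D^\beta h_i)\circ x_i+\sum_\beta F_{N\beta}\cdot(D^\beta h_N)\circ x_N=0,
\end{equation}
in which the formal series $F_{i\beta}$ do not depend on $\der$. The coefficient $F_{N\alpha}$ equals $P'$ if $\alpha\neq0$, and $P'/\tau_N$ if $\alpha=0$. So the symbol $\sum_\beta F_{N\beta}\eta^\beta$ is not zero.

Let $i<N$. By (b) for the first $N-1$ mirrors and by \eqref{eq:omega}, the $d$-dimensional spaces $\ker dx_i$ and $\ker dx_N$ differ at $s_0$. Hence there is a vector field $\Xi$ with $\Xi x_i=0$ and $\Xi x_N\neq0$. If $F=F_{i\beta}\neq0$, apply the operator $F\,\Xi-(\Xi F)$ to \eqref{eq:abel}. The result is a relation of the same form. The term $(i,\beta)$ has disappeared, and no new term with index $i$ has appeared. The top degree part of the symbol has been multiplied by $F\,\eta\cdot\Xi x_N\neq0$.

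In this way we remove all terms with $i=1$, then all those with $i=2$, and so on. We are left with a relation in $h_N$ alone, with nonzero symbol. Taking $h_N=\exp(\eta\cdot(x-x_N(s_0)))$ for all $\eta\in\R^d$ gives a contradiction.
\end{proof}

\subsection{Eliminating the Distant Segments}

The next lemma makes precise the idea that a deformation of high frequency $\eta$ is felt only by the two segments next to the mirror. Let $\mathcal{O}$ be the ring of formal series in the mirror coordinates $(x,w)$ at a given point, and let $\K$ be its field of fractions. Let $\eta=(\eta_1,\dots,\eta_d)$ be indeterminates, and put $t=\eta\cdot w$. In the rest of this section $e$ denotes any vector of the form $e=\Lambda\eta$, with $\Lambda$ a real skew-symmetric matrix. Thus $\eta\cdot e=0$. We abbreviate $S(e,\eta)=e^kS_k^m\eta_m$.

If the point of the mirror is not umbilic, then some $\Lambda$ satisfies
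\begin{equation}\label{eq:goode}
S(e,e)\neq0\quad\text{and}\quad S(e,\eta)\neq0\qquad\text{in }\K[\eta].
\end{equation}
Indeed, for real $\eta\neq0$ every vector annihilated by $\eta$ has the form $\Lambda\eta$. So each condition defines a nonempty Zariski open set of matrices $\Lambda$.

\begin{lemma}\label{lem:elim}
Assume that the point is not umbilic. Let $W=Z^kD_k+Z^0$ have coefficients in $\mathcal{O}$. Let $L_i$ be finitely many operators of second order in $(x,w)$, with coefficients in $\mathcal{O}$, in each of which $D_1^2$ has a nonzero coefficient. Suppose that for every formal series $h(x)$ there are $U_+,U_-,U_i\in\mathcal{O}$ with
\begin{equation}\label{eq:system}
U_++U_-+\sum_iU_i=Wh,\qquad (A_{kl}\pm B_{kl})U_\pm=0,\qquad L_iU_i=0
\end{equation}
for all $k,l,i$. Then there are $\psi,\psi'\in\K(\eta)$ such that $\partial_k\psi=\eta_k\psi'$ and, for every $e$,
\begin{equation}\label{eq:psi}
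\partial_e(\eta\cdot Z)=S(e,\eta)\,\psi'+S(e,w)\,\chi,\qquad \chi=2\psi+t\psi' .
\end{equation}
\end{lemma}
\begin{proof}
Let $\DD$ be the ring of differential operators in $(x,w)$ with coefficients in $\K$. Let $\DD_b$ consist of the operators of order at most $b$ in $x$ and of any order in $w$, with $\DD_b=0$ for $b<0$. The graded ring is $\gr\DD=\K\langle\partial_1,\dots,\partial_d\rangle[\eta]$, where the central element $\eta_k$ is the class of $D_k$. This ring is left Noetherian, since filtering it by the order in $w$ gives a polynomial ring over $\K$.

Consider the set of all solutions $(h,U_+,U_-,(U_i))$ of \eqref{eq:system} with $h=h(x)$. The $\K$-valued functions on this set form a left $\DD$-module, and we regard $h$, $U_\pm$ and $U_i$ as elements of it. Thus a relation in this module is a linear differential relation that is valid for all solutions. Put $Y_k=\partial_k(U_+-U_-)$ and
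\[
\MM_b=\DD_bh+\sum_i\DD_bU_i+\sum_k\DD_{b-2}Y_k,\qquad \MM=\bigcup_b\MM_b .
\]
The graded module $\gr\MM$ is generated by the classes $\bar h,\bar U_i$ in degree $0$ and $\bar Y_k$ in degree $2$. Let
\[
\mathcal{G}=\K(\eta)\otimes_{\K[\eta]}\gr\MM .
\]
The operators $\partial_k$ act on this vector space by the Leibniz rule. It is spanned by the classes just listed and their $w$-derivatives.

\emph{Step 1: $\mathcal{G}\neq0$.} Filter $\DD h$ by the subspaces $\DD h\cap\MM_b$. Its graded module embeds in $\gr\MM$, and so it is generated by the classes of finitely many elements $P_1h,P_2h,\dots$, of nonnegative degrees. Let $b_0$ bound the orders in $x$ of $P_1,P_2,\dots$. Induction on $b$ gives
\begin{equation}\label{eq:AR}
\DD h\cap\MM_b\subset\DD_{b+b_0}h\qquad\text{for all }b.
\end{equation}

Suppose that $\mathcal{G}=0$. Then each class in $\MM_b/\MM_{b-1}$ is annihilated by a nonzero homogeneous element of $\K[\eta]$. In other words, for each $F\in\MM_b$ there is a nonzero operator $P$, containing only $x$-derivatives, with $PF\in\MM_{b+\ord P-1}$. Use this $b_0+1$ times, starting from $h\in\MM_0$. We get a nonzero $P$ of the same kind with $Ph\in\MM_{\ord P-b_0-1}$. By \eqref{eq:AR}, $Ph=P'h$ for some $P'\in\DD_{\ord P-1}$. By hypothesis this holds for every formal series $h(x)$. Testing it on exponentials shows that the top degree symbol of $P$ vanishes, which is a contradiction.

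\emph{Step 2: the relations in $\mathcal{G}$.} We have $\partial_k\bar h=0$. Since $L_i$ has total order two, its class in $\DD_2/\DD_1$ lies in $\K[\eta]$, and this class is nonzero by assumption. Hence $\bar U_i=0$ in $\mathcal{G}$.

Put $\Sigma=U_++U_-=Wh-\sum U_i$. This belongs to $\MM_1$, and its class in degree $1$ is $(\eta\cdot Z)\bar h$. The difference and the sum of the equations for $U_\pm$ are
\begin{equation}\label{eq:sumdiff}
A_{kl}(U_+-U_-)=-B_{kl}\Sigma,\qquad B_{kl}(U_+-U_-)=-A_{kl}\Sigma .
\end{equation}
By \eqref{eq:AB} these are relations in $\MM$. Since $B_{kl}\in\DD_0$, the first one gives $\eta_k\bar Y_l=\eta_l\bar Y_k$ in degree $3$. So $\bar Y_k=\eta_k\psi$ for some $\psi\in\mathcal{G}$. From $\partial_kY_l=\partial_lY_k$ we then get $\partial_k\psi=\eta_k\psi'$ for some $\psi'\in\mathcal{G}$. Put $\chi=2\psi+t\psi'$. In degree $2$ the second relation in \eqref{eq:sumdiff} reads
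\[
\big[S_k^m\eta_m\psi'+S_{km}w^m\chi-\partial_k(\eta\cdot Z)\,\bar h\big]\eta_l-(k\leftrightarrow l)=0 .
\]
Contracting with $e^k$ gives
\begin{equation}\label{eq:psiG}
\partial_e(\eta\cdot Z)\,\bar h=S(e,\eta)\psi'+S(e,w)\chi .
\end{equation}

The operator $\partial_e$ annihilates $t$ and $\psi$, and hence also $\psi'=\partial_1\psi/\eta_1$ and $\chi$. Applying it to \eqref{eq:psiG} gives $S(e,e)\chi=\partial_e^2(\eta\cdot Z)\bar h$. Take $e$ as in \eqref{eq:goode}. We find that $\chi$, then $\psi'$, and then $\psi$ are multiples of $\bar h$. Thus $\mathcal{G}=\K(\eta)\bar h$, and $\bar h\neq0$ by Step 1. The coefficients of $\bar h$ in $\psi$ and $\psi'$ have the required properties.
\end{proof}

We can now combine the three lemmas.

\begin{proof}[Proof of Proposition \ref{prop:sep}]
Fix $j$, use the mirror coordinates of $M_j$, and put $Z=R(cu_j)$. By Remark \ref{rem:closed} we may localize as in \S\ref{sec:der}. Let $s_0$ be generic both for the beam and for the beam traversed backwards. Such points are dense by Lemma \ref{lem:generic}(c). Moreover $y_j(s_0)$ is not umbilic, since umbilicity is an algebraic relation between the derivatives of $\phi_j$.

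Let $T$ be the reflection map $\ell_{j-1}\mapsto\ell_j$. Regard $F_-=\sum_{i<j}g_i(\ell_i)$ as a function of $\ell_{j-1}$, and $F_+=-\sum_{i\geq j}g_i(\ell_i)$ as a function of $\ell_j$. Then
\[
u_j=F_-=F_+\circ T .
\]
Take Taylor series in the charts $(p_i,q_i)$. Given a formal series $h$, use Lemma \ref{lem:generic}(a) to choose $\der$ with $h_j=h$ and $h_i=0$ for $i\neq j$. Apply \eqref{eq:var} to one mirror at a time, with its incoming line as the independent variable. It shows that the dot annihilates the other reflection maps, and by \eqref{eq:chain} also their inverses. It also shows that $\dot T$ is the first variation of $T$ under $\phi_j\mapsto\phi_j+\epsilon h$. Applying \eqref{eq:chain} to $F_-=F_+\circ T$, we obtain
\begin{equation}\label{eq:dotrel}
\sum_{i=0}^N\dot g_i(\ell_i)=(dF_+\circ T)\,\dot T .
\end{equation}

The right side is a first order linear differential operator applied to $h(x)$. To find the coefficient of $Dh$ at a point $(x,w)$, we may compute the variation for a smooth $h$ with $h(x)=0$. The point of reflection then stays fixed. Differentiating $\nu\cdot r_k=0$ shows that the normal varies by $\nu^{(1)}=-\nu_n\grad h$. The reflected direction varies by $2c\,\nu^{(1)}-2(v\cdot\nu^{(1)})\nu$, whose tangential part is $2c\,\nu^{(1)}$. So $F_+$ varies by $-2\nu_nc\,\grad h\cdot\grad_vu_j$. Multiply \eqref{eq:dotrel} by $c$, use \eqref{eq:R}, and replace $h$ by $-h/(2\nu_n)$. The result is
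\[
\sum_{i=0}^Nc\,\dot g_i(\ell_i)=Z^kD_kh+Z^0h,
\]
where $Z^0$ does not depend on $h$.

By \eqref{eq:dotJ} each $\dot g_i$ solves John's system. By \eqref{eq:Jmirror}, the series $U_-=c\,\dot g_{j-1}$ and $U_+=c\,\dot g_j$ satisfy $(A_{kl}\pm B_{kl})U_\pm=0$. For $i>j$, Lemma \ref{lem:generic}(b) shows that $U_i=c\,\dot g_i$ satisfies a second order equation $L_iU_i=0$, independent of $h$, in which $D_1^2$ has a nonzero coefficient. For $i<j-1$ the same follows from the reversed beam. Therefore Lemma \ref{lem:elim} applies.

Applying $\partial_e^2$ to \eqref{eq:psi} gives $\partial_e^3(\eta\cdot Z)=0$, as a polynomial identity in $\eta$ for each $\Lambda$. Thus \eqref{eq:star} holds at $s_0$, and by density it holds everywhere. By Lemma \ref{lem:fourth},
\[
cu_j=\lambda c+Q_0+Q_1(w)+Q_2(w,w)
\]
locally, with $Q_1$ linear, $Q_2$ symmetric bilinear, and all coefficients smooth in $x$.

It remains to show that $Q_1=0$. Return to $s_0$. The left side of \eqref{eq:psi} is now
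\[
2Q_2(e,G^{-1}\eta)+2t\,Q_1(e)+6t\,Q_2(e,w).
\]
Take $e$ as in \eqref{eq:goode}. Applying $\partial_e$ to \eqref{eq:psi} gives $\chi=\kappa t$ with $\kappa$ independent of $w$. Then \eqref{eq:psi} shows that $\psi'$ is a polynomial in $w$. Since $w\cdot\partial\psi=t\psi'$, we have
\[
\kappa t=w\cdot\partial\chi=t\,(3+w\cdot\partial)\psi',
\]
and so $\psi'=\kappa/3$. Hence, for every $e$, the right side of \eqref{eq:psi} has no term of degree one in $w$. It follows that $Q_1(e)=0$ for every $e$. So $Q_1=0$ at $x_j(s_0)$, and by density $Q_1=0$ everywhere.
\end{proof}

\section{Injectivity of $I_E$}\label{sec:inj}

We first show that an elementary solution of John's system is, up to a constant, the x-ray transform of a distribution carried by the mirror. Let $\rho$ be the signed distance to $M$, with gradient $\nu$ on $M$. Along a line that crosses $M$ with direction $v\pm c\nu$, the first two derivatives of $\rho$ at the crossing are $\pm c$ and $-S(v,v)$. For either sign, and after cutting off near the crossing, this gives
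\begin{equation}\label{eq:layer}
X\big(a\,\delta(\rho)-\beta\,\delta'(\rho)\big)=\frac{a}{c}+\beta\,\frac{S(v,v)}{c^3}
\end{equation}
for any smooth function $a$ on $M$ and any constant $\beta$.

\begin{lemma}\label{lem:layer}
Let $M$ be hypertranscendental with $S\neq0$ everywhere. Suppose that $u$ is elementary at $M$ and solves John's system as a function of the incoming line. Then, locally,
\begin{equation}\label{eq:ulayer}
u=\lambda+\frac{a(x)}{c}+\beta\,\frac{S(v,v)}{c^3}
\end{equation}
with constants $\lambda$ and $\beta$. In particular $u$ also solves John's system as a function of the outgoing line.
\end{lemma}
\begin{proof}
Write $U=cu$ as in \eqref{eq:elem}, with $Q$ symmetric. By analyticity in $w$, the equation $A_{kl}U=B_{kl}U$ holds for all $w\in\R^d$. Its left side is odd in $w$ and its right side is even, so both vanish.

The operator $B_{kl}$ annihilates $\lambda c+a$. By \eqref{eq:AB}, the quadratic part of $B_{kl}U=0$ says that $Sw$ and $Qw$ are linearly dependent for every $w$. So $Q$ is a multiple of $S$ wherever $S$ is nondegenerate. Such points are dense, since $\det D^2\phi=0$ is an equation of the form \eqref{eq:ade}. As $S\neq0$, we get $Q=\beta S$ everywhere, with $\beta(x)$ smooth.

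Now \eqref{eq:R} and the Codazzi equation give
\[
0=A_{kl}U=-c^3(D_k\lambda)\,G_{lm}w^m+2(D_k\beta)\,S_{lm}w^m-(k\leftrightarrow l).
\]
Letting $w\to\infty$ shows that the terms with $\beta$ and the terms with $\lambda$ vanish separately. Since $d\geq2$, we obtain $D\lambda=0$. Likewise $D\beta=0$ where $S$ is nondegenerate, and hence everywhere. This proves \eqref{eq:ulayer}. The last assertion follows from \eqref{eq:layer}.
\end{proof}

We will use the following case of \cite[Proposition 1]{FSU}: \emph{if $F\in\mathcal{E}'(\R^n)$ and $XF=0$ in a neighborhood of the line $\ell$, then $\WFA(F)\cap N^*\ell=\emptyset$.}

\begin{proof}[Proof of Theorem \ref{thm:micro}]
Let $\gamma_0,\dots,\gamma_m=\gamma$ be a trajectory with $y_0\in E$, and let $V\subset\Gamma_-(E)$ be a small neighborhood of its initial vector. For the trajectories starting in $V$, let $g_j$ be the integral of $f$ over the $j$th chord, and put $u_j=\sum_{i<j}g_i$. These functions are smooth by transversality. Moreover $g_j=X(\chi_j1_\Omega f)$, where $\chi_j$ equals $1$ near $\gamma_j$ and is supported close to it. So $g_j$ solves John's system.

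The billiard map preserves the finite measure $(\theta\cdot\nu)\,dS\,d\theta$, and the lines tangent to $\partial\Omega$ form a null set. By Poincar\'e recurrence, almost every vector in $V$ generates an infinite transversal orbit that meets $E$ infinitely often. Such a vector starts a broken ray with at least $m+1$ reflections, and Proposition \ref{prop:sep} applies to the beam around that ray. Hence for $1\leq j\leq m+1$ the function $u_j$ is elementary at the $j$th reflection on a dense open subset of $V$. By Remark \ref{rem:closed} it is elementary on all of $V$.

The function $u_1=g_0$ solves John's system in $\ell_0$. If $u_j$ solves it in $\ell_{j-1}$, then by Lemma \ref{lem:layer} it also solves it in $\ell_j$, and so does $u_{j+1}=u_j+g_j$. Thus each of $u_1,\dots,u_{m+1}$ has the form \eqref{eq:ulayer}. Since $g_m=u_{m+1}-u_m$ and $u_0=0$, this proves (a). If $I_Ef$ vanishes only near one broken ray, we apply Proposition \ref{prop:sep} to that ray directly and use $u_{N+1}=0$.

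Finally we show that \eqref{eq:rep} implies (b). By \eqref{eq:layer} it says that $X(\chi_m1_\Omega f-\mu)=\lambda$ near the line of $\gamma$, for a distribution $\mu$ supported in $\partial\Omega$. Take $\varrho$ so large that $\overline\Omega\subset\{|y|<\varrho\}$. The function $F_0=\pi^{-1}(\varrho^2-|y|^2)_+^{-1/2}$ is analytic near $\overline\Omega$, and $XF_0=1$ on all lines that meet the open ball. Apply the result quoted from \cite{FSU} to $F=\chi_m1_\Omega f-\mu-\lambda F_0$. Near the interior of $\gamma$ this distribution differs from $f$ by an analytic function, and (b) follows.

If $f\in C_0^\infty(\mathcal{M})$, then $f$ is analytic on all of $\Omega$ and has compact support, so $f=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:convex}]
Let $I_Ef=0$. Shrinking $E$ only discards data, so we may assume that $E$ is connected. For $z\in E$ and $y\in\partial\Omega\setminus\{z\}$, the segment $[z,y]$ is a chord. The preceding proof, applied to $u_1$, shows that locally in $(z,y)$
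\[
\int_{[z,y]}f=\lambda+\frac{a(y)}{c}+\beta\,\frac{S(v,v)}{c^3},
\]
where $v$ and $c$ refer to the end $y$. For fixed $y$, the three functions of the direction that appear here are linearly independent on every open set. So the coefficients are unique. Since $d\geq2$, the set of pairs $(z,y)$ is connected, and so is each set $E\setminus\{y\}$. Therefore $\lambda$ and $\beta$ are global constants, and $a\in C^\infty(\partial\Omega)$. For $y\in E$ the left side is a value of $I_Ef$ and vanishes. Hence $\lambda=\beta=0$, and $a=0$ on $E$.

Consider the measure $F=1_\Omega f\,dy-a\,dS$. By strict convexity there is a nonempty open set $O$ of points $z\notin\overline\Omega$, close to a point of $E$, such that every ray from $z$ that meets $\overline\Omega$ first meets it in $E$. By what we have shown, $XF=0$ on these rays. Integrate in polar coordinates about $z\in O$, in which $dS=|y-z|^{n-1}c^{-1}\,d\theta$. For every $\xi$ with $\xi\cdot(y-z)>0$ on $\overline\Omega$, we get
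\[
\int\big(\xi\cdot(y-z)\big)^{1-n}\,dF(y)=0 .
\]
So for an open set of $\xi$, the function $\tau\mapsto\int(\xi\cdot y+\tau)^{1-n}\,dF(y)$ vanishes on an interval of the half-line $\tau>-\min_{\overline\Omega}\xi\cdot y$. It is analytic on that half-line and therefore vanishes on all of it. Expanding at $\tau=\infty$ gives $\int(\xi\cdot y)^k\,dF=0$ for all $k$. Thus all moments of $F$ vanish, and $F=0$. Restricting to $\Omega$, we conclude that $f=0$.

The last assertion of the theorem follows from Lemma \ref{lem:residual}.
\end{proof}

For Theorem \ref{thm:dense} we need to pass to limits of illuminated chords in \eqref{eq:rep}. Parametrize chords by the coordinates $(x,x')$ of their ends. At a given chord, consider the linear map that sends $(\lambda,\beta,\beta')$ and the $k$-jets of $a$ and $a'$ to the $k$-jet of the right side of \eqref{eq:rep}. Call the chord \emph{$k$-nondegenerate} if this map is injective. This is an open semialgebraic condition on the $(k+2)$-jets of the boundary at the two ends, and it is invariant under similarities.

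\begin{lemma}\label{lem:nondeg}
There is $k$ such that, for a residual set of domains $\Omega$, every covector over $\Omega$ is conormal to a $k$-nondegenerate chord.
\end{lemma}
\begin{proof}
We first find one nondegenerate configuration. Take the paraboloids $y_n=|x|^2$ and $y_n=1-|x'|^2$, and the chord $x=x'=0$. Consider an element of the kernel. Setting $x'=0$, and then $x=0$, expresses $a$ and $a'$ through the five numbers $a(0),a'(0),\lambda,\beta,\beta'$, by formulas that do not depend on $k$. So the kernels form a decreasing sequence of subspaces of $\R^5$.

A vector that lies in all of them gives functions $a,a'$, each a quotient of real-analytic functions on $\R^d$, for which the right side of \eqref{eq:rep} vanishes identically. This identity continues to all pairs with $y\neq y'$. Up to positive factors,
\[
c=1+|x|^2-|x'|^2-2x\cdot x',\qquad c'=1-|x|^2+|x'|^2-2x\cdot x' .
\]
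Near a point with $x=0$ and $|x'|=1$, the set $\{c=0\}$ is a hypersurface that submerses onto both factors, and $c'\neq0$ and $S(v,v)\neq0$ on it. The poles along this hypersurface force $\beta=0$ and then $a=0$. By symmetry $\beta'=0$ and $a'=0$, and finally $\lambda=0$. So this chord is $k$-nondegenerate for some $k$, which we now fix.

For two distinct points of $\R^n$, call a pair of $(k+2)$-jets of hypersurfaces at these points \emph{bad} if one of them is tangent to the joining segment, or if the pair is degenerate. The transversal pairs form a connected manifold, on which the linear map depends analytically. By the example and similarity invariance, the bad pairs form a semialgebraic set of positive codimension.

Suppose that $(y,\xi)$ is conormal to no $k$-nondegenerate chord. Put $m=3n+1$, and draw $m$ lines through $y$, at angles $\pi/m$ apart, in a $2$-plane orthogonal to $\xi$. Their first intersections with $\partial\Omega$ in both directions are $2m$ distinct points, which form $m$ bad pairs. Such configurations of points depend on at most $3n+2m$ parameters. Hence the corresponding $2m$-fold multijets lie in a semialgebraic set of codimension at least
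\[
2mn-(3n+2m)+m=2md+1 .
\]
By the multijet transversality theorem \cite[Ch.~II, \S4]{GG}, a residual set of embeddings avoids this set.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:dense}]
Let $\Omega$ be admissible and as in Lemma \ref{lem:nondeg}, and let $I_Ef=0$. Near a $k$-nondegenerate chord $\gamma$, the linear map above has a smooth left inverse. Apply it to the $k$-jet of $\int_{[y,y']}f$. This produces smooth functions $a,a',\lambda,\beta,\beta'$ of $(x,x')$. Near an illuminated chord they agree with the coefficients given by Theorem \ref{thm:micro}(a). So they satisfy \eqref{eq:rep} and
\[
D_{x'}a=0,\qquad D_xa'=0,\qquad d\lambda=d\beta=d\beta'=0
\]
on a dense set, and hence everywhere near $\gamma$. As in the proof of Theorem \ref{thm:micro}(b), it follows that $\WFA(f)\cap N^*\gamma=\emptyset$. By Lemma \ref{lem:nondeg}, $f$ is analytic in $\Omega$. This proves the first claim.

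If $S$ is positive definite at a point of $E$, then a hyperplane cuts off a small convex cap of $\Omega$ whose curved boundary lies in $E$. The restriction of $f$ to the cap integrates to zero over every line that misses the flat base. Helgason's support theorem \cite{Hel} says that a compactly supported distribution whose x-ray transform vanishes on the lines missing a compact convex set is supported in that set. So $f=0$ in the cap, and by analyticity $f=0$ in $\Omega$.
\end{proof}

\section{Stability}\label{sec:stab}

As in \cite[\S4]{H2}, we backproject the data and separate a pseudodifferential term from the terms that join two different segments. For curved mirrors the latter need not be smoothing, because of conjugate points (compare \cite{HU}). However, they are microlocally smoothing at a covector that does not refocus. We use the standard facts that $X$ and $X^*$ map $H^s_{\mathrm{comp}}$ to $H^{s+1/2}_{\mathrm{loc}}$.

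\begin{proposition}\label{prop:apriori}
Under the hypotheses of Theorem \ref{thm:stab},
\begin{equation}\label{eq:apriori}
\|f\|_{L^2}\leq C\|\alpha I_Ef\|_{H^{1/2}}+C\|f\|_{H^{-1}},\qquad f\in L^2(K),
\end{equation}
and every $f\in L^2(K)$ with $\alpha I_Ef=0$ is smooth.
\end{proposition}
\begin{proof}
Fix a covector $(y^0,\xi^0)$ over $K$, and a broken ray $\gamma$ as in the hypothesis, with $(y^0,\xi^0)\in N^*\gamma_j$. Parametrize the nearby broken rays by their $j$th line. Let $\kappa\geq0$ be a cutoff with $\kappa(\gamma)=1$ and with small support inside $\{\alpha\neq0\}$. Let $\chi\in C_0^\infty(\Omega)$ equal $1$ near $K$ and be supported close to $K$. For $y$ near $y^0$,
\[
X^*(\kappa I_Ef)(y)=\sum_{i=0}^N\mathcal{A}_if(y),\qquad
\mathcal{A}_if(y)=\iint\kappa(y,\theta)\,(\chi f)(\Phi(y,\theta,t))\,dt\,d\theta .
\]
Here $\Phi(y,\theta,t)=\pi\Psi_t(y,\theta)$, and in $\mathcal{A}_i$ the time $t$ runs over the $i$th chord.

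By \cite[Lemma 2]{FSU}, $\mathcal{A}_j$ is a pseudodifferential operator of order $-1$. Over $K$ its principal symbol is $2\pi\int\kappa(y,\theta)\,\delta(\xi\cdot\theta)\,d\theta$, so it is elliptic at $(y^0,\xi^0)$.

Let $i\neq j$. By the rules for pullback and pushforward \cite[\S8.2]{Hor}, the wavefront relation of $\mathcal{A}_i$ contains only points $(y,\xi;\Phi,\zeta)$ with $\zeta\neq0$ and $\Phi^*\zeta=\xi\cdot dy$ at some $(y,\theta,t)$ in the support of the integrand. Rescaling the speed is equivalent to rescaling $t$, so this condition says that $\Psi_t^*(\zeta\cdot dy)=\xi\cdot dy$. Since $\Psi_t$ is symplectic, it is equivalent to $d\Psi_t(0,\xi)=(0,\zeta)$. In particular $\xi\neq0$, and $(y,\xi)$ refocuses at $\Phi(y,\theta,t)$. By the hypothesis and compactness, this does not happen for $(y,\xi)$ near $(y^0,\xi^0)$ if the supports of $\kappa$ and $\chi$ are small enough.

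Let $P$ be a pseudodifferential operator of order $0$ that is elliptic at $(y^0,\xi^0)$, is microsupported near it, and has its kernel supported near $(y^0,y^0)$. Then $P\mathcal{A}_i$ is smoothing for $i\neq j$. Hence
\[
\|P\mathcal{A}_jf\|_{H^1}\leq C\|\alpha I_Ef\|_{H^{1/2}}+C\|f\|_{H^{-1}},
\]
and $P\mathcal{A}_jf$ is smooth if $\alpha I_Ef=0$. The elliptic sets of finitely many such operators $P\mathcal{A}_j$ cover the unit covectors over $K$. Both assertions now follow from elliptic regularity.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:stab}]
The upper bound holds because $\alpha I_E$ is a finite sum of localized x-ray transforms composed with diffeomorphisms of the space of lines.

Let $f\in L^2(K)$ and $\alpha I_Ef=0$. By Proposition \ref{prop:apriori}, $f$ is smooth. The last assertion of Theorem \ref{thm:micro} shows that $\WFA(f)$ is empty, so $f=0$.

If the lower bound failed, there would be $f_m\in L^2(K)$ of norm one with $\alpha I_Ef_m\to0$ in $H^{1/2}$. A subsequence converges weakly in $L^2$ and strongly in $H^{-1}$. Its limit lies in the kernel of $\alpha I_E$, and is therefore zero. This contradicts \eqref{eq:apriori}.
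\end{proof}

\section{Conclusion}\label{sec:concl}

In dimension three and higher, generic curvature of the mirrors helps rather than hinders. It allows the integral over a broken ray to be split into the integrals over its segments, up to the constant and the boundary terms in \eqref{eq:rep}. For a generic strictly convex domain this gives injectivity from every open part of the boundary.

We have not answered the question of \cite{KS} in full. Theorem \ref{thm:convex} excludes boundaries that solve an algebraic differential equation somewhere, among them ellipsoids and surfaces of revolution. Some restriction is needed for domains that are only weakly convex, because of the tubes of \cite{Irefl}, but we do not know whether one is needed for strictly convex domains. The function $f$ is assumed smooth, since we cross the rays that never return by continuity of derivatives. We reach $L^2$ only under the hypothesis of Theorem \ref{thm:stab}. Finally, the method rests on John's system, so it says nothing about planar domains, general metrics or variable attenuation.

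\end{document}
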